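\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\begin{document}

\title{A Short Proof of the Asymptotically Tight Bound for the Conflict-Free Chromatic Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An edge colouring is conflict-free if every non-isolated edge $e$ is adjacent to an edge whose colour occurs only once in the closed neighbourhood of $e$. This condition implies both the open and the closed variant of the notion. Kamyczura and Przyby{\l}o recently combined the probabilistic method with several graph decompositions to prove that $(1+o(1))\log_2\Delta$ colours suffice for every graph of maximum degree $\Delta$.

We give a short deterministic proof of a stronger statement: $\lceil\log_2\chi(G)\rceil+9$ colours suffice for every graph $G$. The colouring is read off directly from a breadth-first search tree and the binary digits of a greedy vertex colouring. Since $\lceil\log_2\chi(G)\rceil$ colours are always necessary, the bound is optimal for every graph up to the additive constant.
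\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs only. In a conflict-free edge colouring, every edge must see some colour exactly once in its neighbourhood, provided that this neighbourhood is nonempty. The neighbourhood may be \emph{closed}, so that it contains the edge itself, or \emph{open}. The least numbers of colours needed for a graph $G$ in these two settings are its \emph{closed} and \emph{open conflict-free chromatic indices}, $\chi'_{\rm ccf}(G)$ and $\chi'_{\rm ocf}(G)$. Both descend from the colourings introduced by Even, Lotker, Ron and Smorodinsky~\cite{EvenEtAl} as a model of frequency assignment.

For closed neighbourhoods, D\k{e}bski and Przyby{\l}o~\cite{DP} showed that $\chi'_{\rm ccf}(G)=O(\log_2\Delta)$, where $\Delta$ is the maximum degree of $G$, and that complete graphs need $(1-o(1))\log_2\Delta$ colours. Kamyczura, Meszka and Przyby{\l}o~\cite{KMP} then obtained the upper bound $3\lceil\log_2\chi(G)\rceil+1$, which Jin and Gao~\cite{JinGao} reduced to $2\lceil\log_2\chi(G)\rceil+1$. Both arguments split $G$ into $\lceil\log_2\chi(G)\rceil$ bipartite graphs and spend several colours on each.

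The optimal leading constant was reached by Kamyczura and Przyby{\l}o, first for nearly regular graphs~\cite{KPreg,KPreg2} and then in general~\cite{KP}. In the last of these papers they introduced a parameter $\chi'_{\rm cf}(G)$ which bounds both indices from above, and proved that
\begin{equation}\label{KPbound}
\chi'_{\rm cf}(G)\leq(1+o(1))\log_2\Delta.
\end{equation}
Their proof passes to a subgraph of large minimum degree, decomposes it into balanced parts, and controls random vertex partitions by the Chernoff Bound and the Lov\'asz Local Lemma. The leftover edges are treated by a separate chain of lemmas, which also gives $\chi'_{\rm cf}(G)\leq3\lceil\log_2\chi(G)\rceil+17$. They asked whether~(\ref{KPbound}) can be matched or strengthened deterministically, and suggested improving their bound in terms of $\chi(G)$.

We do both, by showing that
\begin{equation}\label{NewBound}
\chi'_{\rm cf}(G)\leq\lceil\log_2\chi(G)\rceil+9
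\end{equation}
for every graph $G$. The proof consists of one explicit colouring and a check of three cases. It uses no probability, no induction and no external theorem.

Two of the ideas involved have appeared before. Colouring a breadth-first search tree by depth modulo $3$ is the method applied to bipartite graphs in~\cite{KMP}. Encoding the classes of a proper vertex colouring by sets of edge colours is familiar from neighbour-distinguishing edge colourings~\cite{GHPW,GP}. In particular, Gy\H{o}ri and Palmer~\cite{GP} proved that if $G$ has no isolated edges and $\chi(G)\geq3$, then $\lceil\log_2\chi(G)\rceil+1$ colours suffice to give adjacent vertices distinct sets of incident colours. Here we need in addition that a distinguishing colour occurs only once. We achieve this with a classical greedy (Grundy) colouring and a parity bit stored on the tree.

Section~\ref{SectionPrelim} contains the definitions and derives~(\ref{KPbound}) from~(\ref{NewBound}). Section~\ref{SectionProof} proves~(\ref{NewBound}). In Section~\ref{SectionLower} we add lower bounds valid for all graphs.

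\section{Preliminaries and main result}\label{SectionPrelim}

Let $G=(V,E)$ be a graph, and let $E(v)$ be the set of edges incident with a vertex $v$. The closed and open neighbourhoods of an edge $e=uv$ are $E[e]=E(u)\cup E(v)$ and $E(e)=E[e]\setminus\{e\}$. Edge colourings need not be proper. A colour \emph{appears at} $v$ if it is used on $E(v)$.

Following~\cite{KP}, we say that an edge $e$ is \emph{satisfied} by an edge $e'\in E(e)$ if no edge of $E[e]\setminus\{e'\}$ has the same colour as $e'$. An edge colouring is \emph{conflict-free} if all non-isolated edges are satisfied, and $\chi'_{\rm cf}(G)$ is the least number of colours in such a colouring. The colour of $e'$ occurs exactly once in each of $E[e]$ and $E(e)$, and the closed condition is trivial for isolated edges. Hence
\begin{equation}\label{Hybrid}
\max\{\chi'_{\rm ccf}(G),\chi'_{\rm ocf}(G)\}\leq\chi'_{\rm cf}(G).
\end{equation}

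\begin{theorem}\label{MainThm}
Every graph $G$ satisfies $\chi'_{\rm cf}(G)\leq\lceil\log_2\chi(G)\rceil+9$.
\end{theorem}

We have $\chi(G)\leq\Delta+1$, and $\lceil\log_2(\Delta+1)\rceil=\lfloor\log_2\Delta\rfloor+1$ for every integer $\Delta\geq1$. Thus the main theorem of~\cite{KP} follows, with an explicit threshold.

\begin{corollary}\label{DeltaCor}
Every graph $G$ with maximum degree $\Delta\geq1$ satisfies $\chi'_{\rm cf}(G)\leq\log_2\Delta+10$. In particular, if $\varepsilon>0$ and $\Delta\geq2^{10/\varepsilon}$, then
$$\chi'_{\rm cf}(G)\leq(1+\varepsilon)\log_2\Delta.$$
\end{corollary}

\section{Proof of Theorem~\ref{MainThm}}\label{SectionProof}

\subsection{Overview of the approach}

In a greedy vertex colouring $f$ with values $0,1,2,\ldots$, every vertex $v$ has a neighbour in each class $i<f(v)$. It can therefore display the binary expansion of $f(v)$ on its own edges: for every digit $1$, in position $i$ say, it gives colour $i$ to one edge leading to class $i$. Colour $i$ can then be repeated only at vertices of class $i$. It follows that an edge is satisfied whenever the expansions at its ends differ in at least two positions.

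If they differ in just one position, then their digit sums have different parities. Each vertex displays this parity on the edge to its parent in a breadth-first search tree. The tree also satisfies the edges joining different levels, so the greedy colouring is needed only within levels.

\subsection{The colouring}

Components can be coloured separately with a common set of colours, and those with at most one edge impose no condition. We may thus assume that $G$ is connected and has a vertex $r$ of degree at least $2$. Set $k=\lceil\log_2\chi(G)\rceil$.

Let $h(v)$ be the distance from $r$ to $v$. For every $v\neq r$ fix a neighbour $p(v)$ with $h(p(v))=h(v)-1$. Let $H$ be the spanning subgraph of $G$ formed by the edges $uv$ with $h(u)=h(v)$.

Among the proper vertex colourings $f:V\to\{0,1,\ldots,2^k-1\}$ of $H$, choose one minimising $\sum_{v}f(v)$. Whenever $0\leq i<f(v)$, the vertex $v$ has a neighbour $q_i(v)$ in $H$ with $f(q_i(v))=i$, since otherwise we could lower $f(v)$ to $i$. Fix such neighbours, and define $S(v)\subseteq\{0,1,\ldots,k-1\}$ by the binary expansion
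$$f(v)=\sum_{i\in S(v)}2^i.$$
Since $i<2^i$, we have
\begin{equation}\label{Digits}
i<f(v)\quad\text{for every } i\in S(v).
\end{equation}
In particular, $q_i(v)$ is defined for every $i\in S(v)$. Colour the edges of $G$ as follows.
\begin{description}
\item[(i)] For every $v\neq r$, the edge $vp(v)$ receives the pair $\bigl(h(v)\bmod3,\ |S(v)|\bmod2\bigr)$.
\item[(ii)] For every $v\in V$ and $i\in S(v)$, the edge $vq_i(v)$ receives the number $i$.
\item[(iii)] All remaining edges receive one further colour.
\end{description}
No edge is coloured twice. Indeed, an edge in~(i) lies outside $H$, and it determines $v$ as its end farther from $r$. An edge in~(ii) lies in $H$, and it determines $v$ as its end with the larger value of $f$, and $i$ as the value of $f$ at its other end. At most $6+k+1$ colours have been used.

\subsection{Edges not incident with the root}

We show that every edge $uv$ with $u,v\neq r$ is satisfied. Note that $|h(u)-h(v)|\leq1$. Note also that, apart from $up(u)$, the edges of $E[uv]$ coloured by rule~(i) are precisely the edges $wp(w)$ with
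\begin{equation}\label{Rivals}
w=v\quad\text{or}\quad p(w)\in\{u,v\}.
\end{equation}

\smallskip\noindent
\emph{Case 1: $h(u)\neq h(v)$.} We may assume that $h(v)=h(u)+1$, so $up(u)\in E(uv)$. Every $w$ in~(\ref{Rivals}) has $h(w)\in\{h(u)+1,h(u)+2\}$, so the colours of $wp(w)$ and $up(u)$ differ in the first coordinate. Hence $uv$ is satisfied by $up(u)$.

\smallskip\noindent
\emph{Case 2: $h(u)=h(v)$ and $|S(u)|\not\equiv|S(v)|\pmod2$.} Again $up(u)\in E(uv)$. The colours of $vp(v)$ and $up(u)$ differ in the second coordinate. Every $w\neq v$ in~(\ref{Rivals}) has $h(w)=h(u)+1$, so the colours of $wp(w)$ and $up(u)$ differ in the first coordinate. Hence $uv$ is satisfied by $up(u)$.

\smallskip\noindent
\emph{Case 3: $h(u)=h(v)$ and $|S(u)|\equiv|S(v)|\pmod2$.} As $uv$ is an edge of $H$, we may assume that $f(u)<f(v)$. The symmetric difference of $S(u)$ and $S(v)$ is nonempty and has even size, so it contains some $i\neq f(u)$. By~(\ref{Digits}), all elements of $S(u)\cup S(v)$ are smaller than $f(v)$, and thus also $i\neq f(v)$.

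The edges of colour $i$ are the edges $wq_i(w)$ with $i\in S(w)$. Since $f(q_i(w))=i$, the vertex $q_i(w)$ is neither $u$ nor $v$. Such an edge is therefore different from $uv$, and belongs to $E[uv]$ if and only if $w\in\{u,v\}$. As $i$ lies in exactly one of $S(u)$ and $S(v)$, exactly one edge of $E[uv]$ has colour $i$, and it satisfies $uv$.

\subsection{Edges incident with the root}

Finally, choose two edges incident with $r$ and recolour each with its own new colour. Every edge incident with $r$ is distinct from, and adjacent to, at least one of these two edges, which satisfies it. Any other edge is still satisfied by the same edge as before, because edges that had different colours still have different colours. The resulting colouring is conflict-free and uses at most $k+9$ colours. \qed

\section{Lower bounds and concluding remarks}\label{SectionLower}

Given an edge colouring, let the \emph{palette} $P_v$ be the set of colours appearing at $v$. Counting palettes gave the lower bounds for complete graphs in~\cite{DP,KPreg2} and for random graphs in~\cite{KP}. The same argument can be phrased in terms of the chromatic number, and then applies to all graphs.

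\begin{observation}\label{LowerObs}
Let $c$ be an edge colouring of a graph $G$ with $m\geq1$ colours. If $c$ is conflict-free, then $\chi(G)\leq2^m$. If $c$ meets just the closed or just the open condition, then $\chi(G)\leq(2m+1)2^m$.
\end{observation}

\begin{pf}
If $uv$ is satisfied by $e'$, then the colour of $e'$ lies in exactly one of $P_u$ and $P_v$. So in the first case the palettes properly colour every component other than $K_2$, while $\chi(K_2)=2\leq2^m$.

In the second case, let $G'$ be the spanning subgraph formed by the edges whose ends have equal palettes. Suppose that three edges of $G'$ incident with a vertex $v$ have the same colour, and let $uv$ be one of them. This colour occurs at least twice in $E(uv)$. So does every other colour used on $E[uv]$, as it appears at both $u$ and $v$. This violates both the closed and the open condition. Hence $\Delta(G')\leq2m$, and $G'$ has a proper vertex colouring $g$ with at most $2m+1$ colours. The map $v\mapsto(P_v,g(v))$ is then a proper colouring of $G$.
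\qed
\end{pf}

\begin{corollary}\label{TwoSided}
Let $G$ be a graph with at least one edge, and let $L=\log_2\chi(G)$. Then
$$\lceil L\rceil\leq\chi'_{\rm cf}(G)\leq\lceil L\rceil+9,$$
and each of $\chi'_{\rm ccf}(G)$ and $\chi'_{\rm ocf}(G)$ lies between $L-\log_2(2L+1)$ and $\lceil L\rceil+9$.
\end{corollary}

\begin{pf}
The upper bounds follow from Theorem~\ref{MainThm} and~(\ref{Hybrid}), and the first lower bound from Observation~\ref{LowerObs}. Let $m$ be $\chi'_{\rm ccf}(G)$ or $\chi'_{\rm ocf}(G)$. If $m>L$, there is nothing to prove. Otherwise Observation~\ref{LowerObs} gives $m\geq L-\log_2(2m+1)\geq L-\log_2(2L+1)$.
\qed
\end{pf}

All three indices are therefore $(1+o(1))\log_2\chi(G)$ as $\chi(G)\to\infty$, regardless of the degrees in $G$.

The minimality of $f$ was used only to obtain the neighbours $q_i(v)$. A first-fit colouring of $H$, in any vertex order, also provides them and has values in $\{0,1,\ldots,\Delta\}$. Thus a colouring attaining the bound of Corollary~\ref{DeltaCor} can be found in linear time.

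We have made no attempt to optimise the constant $9$. It would be interesting to determine the largest possible value of $\chi'_{\rm cf}(G)-\lceil\log_2\chi(G)\rceil$.

\end{document}
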